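\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{e^{\mathrm{pol}}_N}
\newcommand{\et}{e^{\mathrm{ten}}_N}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Sparse and Low Rank Approximation\\ of Parametric Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

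\begin{abstract}
We consider wave equations in which a coefficient depends affinely on countably
many parameters, the $j$th term having size $O(j^{-r})$ with $r>1$. We ask
whether the algebraic convergence of sparse polynomial approximations, known for
elliptic problems, persists for data of finite smoothness. We show that it does
not, however large $r$ may be.

For a source with temporal smoothness $s$ we construct $N$-term polynomial
approximations with error $O((\log N)^{-rs})$. For a short pulse emitted by a
planar source we prove inverse theorems. In a class of expansions with
nonnegative terms, this rate holds if and only if the pulse has smoothness $s$,
and an algebraic rate holds if and only if the pulse is of Gevrey order $r$.
Logarithmic lower bounds, and the necessity of Gevrey regularity, are also
established for wavelet expansions of the refractive index. For trigonometric
expansions they are established for the canonical, tensor train and hierarchical
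tensor formats. As a consequence we obtain an exponential separation between
these formats and neural networks for a linear transport equation.
\end{abstract}

\section{Introduction}

The coefficients of a partial differential equation are seldom known exactly.
A common description of what is unknown is an expansion
$q=\bar q+\sum_j y_j\psi_j$ in countably many bounded parameters $y_j$. One then
seeks an inexpensive surrogate for the map from $y$ to the solution $u(y)$. For
elliptic equations this task is well understood. If
$\|\psi_j\|_{L^\infty}=O(j^{-r})$ with $r>1$, then polynomials in $y$ with $N$
suitably chosen terms converge at an algebraic rate which grows with $r$, despite
the infinite number of variables \cite{CDS10,CDS11}. The proof rests on the
holomorphy of $u(y)$, and it extends to parabolic and to many nonlinear problems
\cite{CD15}. Low rank tensor formats, in which the factors are adapted to the
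solution, provide a more flexible alternative \cite{BCD18,Hack}.

Much less is known for hyperbolic equations. Hoang and Schwab \cite{HS12} obtained
algebraic $N$-term rates for the wave equation under smoothness and compatibility
conditions strong enough to make the solution analytic, or Gevrey, in the
parameters. Motamed, Nobile and Tempone \cite{MNT13} showed that analyticity fails
in general, and proved algebraic convergence of collocation when the number of
parameters is finite. At a fixed wavenumber $k$, nontrapping problems extend
holomorphically to a distance of order $1/k$ \cite{GKS21}, and Spence and Wunsch
\cite{SW23} proved that this is sharp. For parametric transport equations Dahmen
\cite{Dah22} proved that neural networks avoid the curse of dimensionality. His
motivating question is for which models networks do so while the established
methods do not.

To our knowledge it has remained open whether sparse polynomial or tensor
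approximations converge algebraically for hyperbolic problems with infinitely many
parameters and data of finite smoothness. The loss of holomorphy does not decide
the matter: algebraic rates survive it in finite dimensions, and for large $r$ few
parameters are relevant at a given accuracy. Nor is it decided by lower bounds on
Kolmogorov widths \cite{GU19}, since these are themselves algebraic. The purpose
of this paper is to answer the question, and to identify the rate which replaces
the algebraic one.

Section \ref{s:app} introduces the two notions of approximation and gives, in
Proposition \ref{p:infl}, a criterion which rules out sparsity of a bounded
function. The wave equation and our assumptions on it are described in Section
\ref{s:model}. In Section \ref{s:dir} we continue the Laplace transformed problem
to complex parameters, which leads to the upper bound of Theorem \ref{t:dir}.
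Section \ref{s:go} reduces lower bounds to a question about the travel time of the
wave. That question is answered in Section \ref{s:low}, where the main results are
Theorems \ref{t:P} and \ref{t:S} for polynomials and Theorem \ref{t:T} for tensor
formats. In Section \ref{s:con} we draw conclusions about computational cost, and
make a comparison with neural networks.

The outcome is that convergence is {\em logarithmic}. A source of smoothness $s$
always allows the rate $(\log N)^{-rs}$. For expansions with nonnegative,
overlapping terms and planar sources this rate characterizes the smoothness of the
pulse, and algebraic convergence characterizes the Gevrey class of order $r$. Thus
hypotheses of infinite smoothness, of the kind made in \cite{HS12}, cannot be
dispensed with. For wavelet expansions of the refractive index, and for
trigonometric expansions, we place the error between two negative powers of
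$\log N$. In the trigonometric case this remains so for every choice of product
basis and of dimension tree. The lower bounds hold for one fixed equation and one
fixed source, in every space dimension and on arbitrarily short time intervals.

\section{Sparse and Low Rank Approximation}\label{s:app}

Let $U=[-1,1]^{\N}$ carry the product $\mu$ of the measures $\frac12dy_j$. The
orthonormal Legendre polynomials $L_\nu(y)=\prod_jL_{\nu_j}(y_j)$, indexed by
finitely supported $\nu\in\N_0^{\N}$, form a basis of $L^2(U)$. We write $|\nu|_0$
for the number of nonzero entries of $\nu$. For a separable complex Hilbert space
$X$ and $v\in L^2(U;X)$, the best $N$-term error is
\[
\ep(v)=\inf\Bigl\{\Bigl\|v-\sum_{\nu\in\Lambda}v_\nu L_\nu\Bigr\|_{L^2(U;X)}:
\ \#\Lambda\le N,\ v_\nu\in X\Bigr\}.
\]
The next definition retains the one property of tensor formats that we need.

\begin{definition}
Let $I\subset\N$. A function $v\in L^2(U;X)$ has {\em rank at most $N$ across $I$}
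if its image under each bounded linear functional on $X$ has the form
$\sum_{i=1}^Ng_i(y_I)g_i'(y_{\N\setminus I})$, with square integrable factors. The
set $I$ {\em bisects} a finite set $\cJ$ if $\cJ\cap I$ and $\cJ\setminus I$ both
have at least $\#\cJ/3$ elements. We say that $v$ has {\em tree rank at most $N$}
if every finite $\cJ\subset\N$ with $\#\cJ\ge2$ is bisected by some $I$ across
which $v$ has rank at most $N$. The distance in $L^2(U;X)$ from a function $v$ to
the set of functions of tree rank at most $N$ is denoted by $\et(v)$.
\end{definition}

\begin{remark}
A sum $\sum_{i\le N}v_i\prod_jg_{ij}(y_j)$, with arbitrary univariate factors, has
rank at most $N$ across every $I$. Hence $\et\le\ep$, and $\et$ also bounds from
below the error of piecewise polynomials on boxes, sparse grids and product
kernels with $N$ terms. A tensor train or hierarchical tensor with ranks at most
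$N$ is associated with a tree of maximal degree three, whose leaves are the
variables and the space $X$ \cite{Hack}. Variables that do not occur can be
attached by edges of rank one. Deleting an edge gives a splitting across which the
rank is at most $N$, and in such a tree some edge bisects any given set of two or
more leaves. These formats therefore have tree rank at most $N$, whatever the tree.
\end{remark}

Our lower bounds for $\ep$ start from the fact that a bounded function cannot have
a large coefficient involving many variables.

\begin{lemma}\label{l:coef}
If $g:U\to\mathbb C$ is measurable and $|g|\le M$, then its Legendre coefficients
satisfy $|g_\nu|^2\le M^2(15/16)^{|\nu|_0}$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $tL_n=\alpha_{n+1}L_{n+1}+\alpha_nL_{n-1}$ with
$\alpha_n=n/\sqrt{4n^2-1}>\frac12$. Thus
$\int_{-1}^1t^2L_n^2\,\frac{dt}2\ge\frac12$, and by the Cauchy--Schwarz inequality
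\[
\Bigl(\int_{-1}^1|L_n|\frac{dt}2\Bigr)^2
\le\int_{-1}^1(2-t^2)L_n^2\frac{dt}2\int_{-1}^1\frac1{2-t^2}\frac{dt}2
\le\frac32\,\frac{\log(1+\sqrt2)}{\sqrt2}<\frac{15}{16}.
\]
Now use $|g_\nu|\le M\|L_\nu\|_{L^1(U)}$.
\end{proof}

Let $\Var_jg(y)$ be the variance of $g$ with respect to $y_j$, the other
coordinates being fixed. Its mean is the influence of $y_j$. The following
criterion is similar in spirit to the lower bound for spectral entropy in terms of
influences on the biased Boolean cube in \cite{Cha25}.

\begin{proposition}\label{p:infl}
Let $|g|\le M$, let $\cJ\subset\N$ be finite and let $\delta>0$. Suppose that for
each $y\in U$ at least $n$ indices $j\in\cJ$ satisfy $\Var_jg(y)\ge\delta$. Then
\[
\ep(g)^2\ge\frac{\delta n}{2\,\#\cJ}-NM^2(15/16)^{\delta n/(2M^2)}.
\]
\end{proposition}

\begin{proof}
Put $m=\delta n/(2M^2)$. Since
$\int\Var_jg\,d\mu=\sum_{\nu:\nu_j\ne0}|g_\nu|^2$, we have
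\[
\delta n\le\sum_\nu\#\{j\in\cJ:\nu_j\ne0\}\,|g_\nu|^2
\le mM^2+\#\cJ\sum_{|\nu|_0>m}|g_\nu|^2 .
\]
The last sum is therefore at least $\delta n/(2\,\#\cJ)$. By Lemma \ref{l:coef},
any $N$ of its terms contribute at most $NM^2(15/16)^m$.
\end{proof}

\section{Model Parametric Hyperbolic Problem}\label{s:model}

\subsection{Function Spaces}

Fix $T>0$ and a bounded Lipschitz domain $D\subset\R^d$, $d\ge1$. We put
$V=H^1_0(D)$, normed by $\|\nabla v\|_{L^2}$, and measure errors in
$X=L^2((0,T)\times D)$. The Laplace and Fourier transforms in time are
$\tilde F(p)=\int e^{-pt}F(t)\,dt$ and $\hat F(k)=\tilde F(\ii k)$. For a Hilbert
space $Y$ and a compactly supported $F\in L^2(\R;Y)$ we define
\[
E_F(K)=\Bigl(\int_{|k|>K}\|\hat F(k)\|_Y^2\,dk\Bigr)^{1/2},\qquad K\ge0.
\]
We say that $F$ has {\em smoothness $s>0$} if $E_F(K)=O(K^{-s})$; this is
membership of the Besov space $B^s_{2,\infty}$. Likewise $F$ is of {\em Gevrey
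order $\gamma>1$} precisely when $E_F(K)=O(\exp(-cK^{1/\gamma}))$ for some $c>0$.
A B-spline of degree $m$ satisfies $E_F(K)\asymp K^{-m-1/2}$ as $K\to\infty$.

For any $\omega<1$ there are cutoff functions of Gevrey order less than
$1/\omega$, equal to one on a given compact interval and supported in a given
neighbourhood of it \cite[Sections 1.3--1.4]{Hor}. If such a cutoff $\eta$ is
supported in $[-1,\infty)$, repeated integration by parts gives
\begin{equation}\label{cut}
|\tilde\eta(\lambda+\ii k)|\le Ce^{\lambda}e^{-|k|^\omega},
\qquad\lambda\ge-1,\quad k\in\R.
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to
line. They never depend on $x$, $y$, $j$, $k$, $n$, $K$ or $N$.

\subsection{Forward Problem}

We study the solution of
\begin{equation}\label{wave}
\varrho\,\partial_t^2u-\nabla\cdot(a\nabla u)=\partial_tF\quad\text{in }\R\times D,
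\qquad u=0\quad\text{on }\R\times\partial D,
\end{equation}
which vanishes until the source $F$ is switched on. The source does not depend on
$y$. One of the two coefficients is the parametric field
\[
q(x,y)=\bar q(x)+\sum_{j\ge1}y_j\psi_j(x).
\]
In the {\em refractive model} $(\varrho,a)=(q,1)$, as in \cite{GKS21}. In the
{\em stiffness model} $(\varrho,a)=(1,q)$, as in \cite{HS12}. Our statements apply
to both unless one is specified. The following hypothesis is always in force.

\begin{assumption}\label{a:1}
The functions $\bar q,\psi_j\in L^\infty(D)$ are real, $q\ge q_*$ on $D\times U$
for some $q_*\in(0,1]$, and $b_j:=\|\psi_j\|_{L^\infty(D)}\le Cj^{-r}$ for some
$r>1$.
\end{assumption}

For $p=\lambda+\ii k$ with $\lambda>0$ let
$B(p,y)=p^2\varrho-\nabla\cdot(a\nabla)$, and let $V_p$ be $V$ with the norm
$(|p|^2\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2)^{1/2}$. As in \cite{BH86},
$\re\bigl(\bar p\langle Bv,v\rangle\bigr)\ge q_*\lambda\|v\|_{V_p}^2$. The
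Lax--Milgram lemma therefore gives
\begin{equation}\label{res}
\|B(p,y)^{-1}\|_{V_p^*\to V_p}\le\frac{|p|}{q_*\lambda}.
\end{equation}
In particular, for $\lambda\ge1$,
\begin{equation}\label{res2}
\|pB^{-1}g\|_{L^2}\le q_*^{-1}\min\{\|g\|_{L^2},\ |p|\,\|g\|_{V^*}\}.
\end{equation}
For compactly supported $F\in L^2(\R;V^*)$ the solution of \eqref{wave} is given
by $\tilde u=pB^{-1}\tilde F$. By the Paley--Wiener theorem it vanishes for
$t<t_0$ whenever $F$ does.

We call a Hilbert space $Y$, continuously embedded in $V^*$, {\em admissible} if
$\|pB^{-1}g\|_{L^2}\le C\|g\|_Y$ for $\re p=1$ and $y\in U$. By \eqref{res2},
$L^2(D)$ is admissible. For admissible $Y$, Plancherel's theorem yields
\begin{equation}\label{stab}
\sup_{y\in U}\|u(y)\|_X\le C\|F\|_{L^2(\R;Y)}
\qquad\text{if }\operatorname{supp}F\subset[-1,T+1].
\end{equation}

\subsection{Structural Assumptions for Lower Bounds}

For the lower bounds we take a medium which is smooth near one point, and a planar
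source located there. We write $x=(x_1,x')$; if $d=1$, all references to $x'$ are
to be omitted.

\begin{assumption}\label{a:2}
On a closed cube $Q\subset D$ centred at the origin, $\bar q\in C^4(Q)$ and
$\sum_j\|\psi_j\|_{C^4(Q)}<\infty$. The source is
\[
F(t)=H(t)\,g_0,\qquad g_0=\chi(x')\,\delta(x_1)\in V^* .
\]
Here $\chi$ is real, smooth and compactly supported in the interior of the cross
section of $Q$, with $\chi(0)=1$. The pulse $H\in L^2(\R)$ is supported in
$[0,T_0]$.
\end{assumption}

The time $T_0>0$ does not depend on $H$, and is fixed in Section \ref{ss:rays}.
Some nondegeneracy is also needed, since a wave which meets only finitely many of
the $\psi_j$ depends on only finitely many parameters. An {\em arc of height $h$}
is a curve $\{(x_1,\varphi(x_1)):0\le x_1\le h\}\subset Q$ with $\varphi$ Lipschitz
of constant one. We consider three alternative conditions.

\begin{itemize}
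\item[{\bf (P)}] {\em Positive modes.} The $\psi_j$ are nonnegative on $Q$. For
each small $h>0$ there is $\theta>0$ such that $\int_\Gamma\psi_j\ge\theta j^{-r}$
for all $j$ and all arcs $\Gamma$ of height $h$.
\item[{\bf (S)}] {\em Spread modes.} There is $\alpha\ge1$ with the following
property. For each small $h>0$ there is $\theta>0$ such that, for every $n$ and
every arc $\Gamma$ of height $h$, at least $n$ indices satisfy
$b_j\ge\theta n^{-\alpha}$ and $\max_\Gamma|\psi_j|\ge\theta b_j$.
\item[{\bf (T)}] {\em Trigonometric modes.} The restrictions of the $\psi_j$ to
$Q$ include the functions $\kappa_m\cos(mx_1)$, $m\ge1$, where
$|\kappa_m|\asymp m^{-\alpha}$ for some $\alpha\ge1$.
\end{itemize}

\begin{remark}
Condition (P) holds for the radial functions $j^{-r}\exp(-|x-x^{(j)}|^2)$ with
centres $x^{(j)}\in D$, which meet Assumption \ref{a:2} for every $r>1$. It also
holds for $j^{-r}\sin^2(jx_1)$. Condition (S) holds for a wavelet-type system whose
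members of level $l$ have amplitude $\asymp2^{-\alpha l}$ and support of diameter
$O(2^{-l})$, provided that the sets $\{|\psi_j|\ge\theta b_j\}$ from any fixed
sufficiently long run of consecutive levels cover $Q$. Indeed, an arc then meets
at least $c2^l$ of those sets near level $l$. Condition (T) places no restriction
on the remaining $\psi_j$. After a dilation it therefore covers the Fourier
expansions of periodic Mat\'ern-type fields in any dimension. In each case
Assumption \ref{a:2} requires only that the decay be fast enough.
\end{remark}

\section{Complex Extension and Polynomial Approximation}\label{s:dir}

Only Assumption \ref{a:1} is used in this section. We follow the method of
\cite{CDS10,CDS11}, also used in \cite[Section 5]{SS12}, of separating the
variables into a finite leading group and a small tail and applying Cauchy
estimates. The index sets are defined by weights, as in \cite{BCM17}. What we add
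is control of the dependence on frequency. To obtain the sharp exponent,
frequencies of size $K$ are treated on the line $\re p=K^{1/r}$.

\subsection{Approximation of the Resolvent}

A set $\Lambda$ of multiindices is {\em downward closed} if $\nu\in\Lambda$ and
$\nu'\le\nu$ imply $\nu'\in\Lambda$. The span $\mathbb P_\Lambda$ of the monomials
$y^\nu$, $\nu\in\Lambda$, is then also the span of the corresponding Legendre or
Chebyshev polynomials. We use the same symbol for vector valued coefficients.

\begin{lemma}\label{l:res}
Given $M>0$, there is $C$ with the following property. For $K\ge1$ and
$\lambda=K^{1/r}$ there is a downward closed set $\Lambda$ with
$\#\Lambda\le e^{C\lambda}$, and there are operator valued polynomials
$P(p,\cdot)\in\mathbb P_\Lambda$, continuous in $p$, such that
\[
\sup_{y\in U}\|B(p,y)^{-1}-P(p,y)\|_{V_p^*\to V_p}\le CKe^{-M\lambda},
\qquad p=\lambda+\ii k,\quad|k|\le2K .
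\]
\end{lemma}

\begin{proof}
Since $|p|\le3K$, \eqref{res} gives $\|B^{-1}\|\le1/\varepsilon$ with
$\varepsilon=q_*\lambda^{1-r}/3$. The operator $B$ is affine in $y$, and the
coefficient of $y_j$ has norm at most $b_j$ from $V_p$ to $V_p^*$. Let
$J=\lceil C_1\lambda\rceil$ and define
\[
\rho_j=1+(j/J)^r,\quad w_j=\rho_j^{1/2}\quad(j\le J),
\qquad w_j=2(j/J)^{(r-1)/2}\quad(j>J).
\]
Both $\sum_{j\le J}b_j(\rho_j-1)$ and $\sum_{j>J}b_jw_j$ are $O(J^{1-r})$. We fix
$C_1$ so that each is at most $\varepsilon/4$.

Let $\mathcal E$ be the product over $j\le J$ of the closed filled ellipses with
foci $\pm1$ and semiaxis sum $\rho_j$. The $j$th ellipse lies within distance
$\rho_j-1$ of $[-1,1]$. Hence, with the tail variables set to zero, $B^{-1}$ is
holomorphic near $\mathcal E$ and bounded on it by $2/\varepsilon$. The Neumann
series in the tail variables has the form $\sum_{\nu''}t_{\nu''}(z)y^{\nu''}$,
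where $\nu''$ is supported in $\{j>J\}$, and
\[
\sum_{\nu''}w^{\nu''}\sup_{z\in\mathcal E}\|t_{\nu''}(z)\|
\le\frac2\varepsilon\sum_{i\ge0}
\Bigl(\frac2\varepsilon\sum_{j>J}b_jw_j\Bigr)^i\le\frac4\varepsilon .
\]
Expand each $t_{\nu''}$ in Chebyshev polynomials of the leading variables. By
Cauchy's formula the coefficient $t_\nu$, $\nu=(\nu',\nu'')$, has norm at most
$2^J\rho^{-\nu'}\sup_{\mathcal E}\|t_{\nu''}\|$. For $j\le J$ we have
$1-1/w_j\ge\frac14(j/J)^r$, so that
$\prod_{j\le J}(1-1/w_j)^{-1}\le(4e^r)^J$. It follows that
\[
\sum_\nu w^\nu\|t_\nu\|\le\frac4\varepsilon(8e^r)^J .
\]
Truncation to the downward closed set $\Lambda=\{\nu:w^\nu\le L\}$ thus causes a
uniform error of at most $4(8e^r)^J/(\varepsilon L)$. This is of the required size
for $L=e^{C_2\lambda}$ with $C_2$ large.

Finally let $m=\max\{1,4/(r-1)\}$. Then $w_j^{-m}\le\frac12(J/j)^2$ for $j>J$, and
\[
\#\Lambda\le L^m\prod_{j\ge1}(1-w_j^{-m})^{-1}\le L^m(4e^r)^Je^J\le e^{C\lambda}.
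\qedhere
\]
\end{proof}

\subsection{Convergence Rates}

\begin{theorem}\label{t:dir}
Let $Y$ be admissible and let $F\in L^2(\R;Y)$ be supported in $[0,T]$. For each
$K\ge1$ there are a downward closed set $\Lambda$, independent of $F$, with
$\log\#\Lambda\le CK^{1/r}$, and an $X$-valued $u_K\in\mathbb P_\Lambda$ such that
\[
\sup_{y\in U}\|u(y)-u_K(y)\|_X
\le C\bigl(E_F(K)+e^{-K^{1/r}}\|F\|_{L^2(\R;Y)}\bigr).
\]
Hence $\ep(u)=O((\log N)^{-rs})$ if $F$ has smoothness $s$, and
$\ep(u)=O(N^{-\epsilon})$ for some $\epsilon>0$ if $F$ is of Gevrey order $r$.
\end{theorem}

\begin{proof}
Normalize $\|F\|_{L^2(\R;Y)}=1$, put $\lambda=K^{1/r}$ and fix
$\omega\in(1/r,1)$. Let $\eta$ satisfy \eqref{cut}, equal one on $[0,T]$ and be
supported in $[-1,T+1]$. Define $F_K$ by $\hat F_K=\mathbf1_{[-K,K]}\hat F$, and
let $v$ solve \eqref{wave} with source $\eta F_K$. As
$F-\eta F_K=\eta(F-F_K)$, the bound \eqref{stab} gives
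$\|u-v\|_X\le CE_F(K)$. With $p=\lambda+\ii k$,
\[
v(t)=\frac1{2\pi}\int_\R e^{pt}\,pB^{-1}\Phi(k)\,dk,\qquad
\Phi(k)=\frac1{2\pi}\int_{-K}^K\tilde\eta\bigl(\lambda+\ii(k-k')\bigr)\hat F(k')\,dk'.
\]
By \eqref{cut}, $\|\Phi(k)\|_Y\le CK^{1/2}e^\lambda$, and for $|k|>2K$ this bound
holds with the extra factor $e^{-|k/2|^\omega}$. By \eqref{res2} the range
$|k|>2K$ therefore contributes, in the norm of $X$, at most
\[
CK^{1/2}e^{(T+1)\lambda}\int_{|k|>2K}|k|\,e^{-|k/2|^\omega}dk\le Ce^{-\lambda},
\]
because $\omega>1/r$. We define $u_K$ by discarding this range and, in the
remaining one, replacing $B^{-1}$ by the polynomial $P$ of Lemma \ref{l:res} with
$M=T+3$. The replacement costs at most
$CK^{5/2}e^{(T+1-M)\lambda}\le Ce^{-\lambda}$. The last assertions follow on taking
$K=(c\log N)^r$.
\end{proof}

\section{Reduction to the Travel Time}\label{s:go}

From now on Assumption \ref{a:2} holds as well. We use the classical progressing
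wave expansion to show that $u$ is a delayed copy of the pulse, up to a smoother
remainder.

\subsection{Rays and Amplitudes}\label{ss:rays}

The slowness is $S=(\varrho/a)^{1/2}=q^{\pm1/2}$, with the upper sign in the
refractive model. Put $G(q,\xi)=(q^{\pm1}-|\xi|^2)^{1/2}$ and write $\nabla'$ for
the gradient in $x'$. The signed travel time $\tau$ and the amplitude $A$ are
defined by
\begin{align}
\partial_{x_1}\tau&=G(q,\nabla'\tau),&\tau|_{x_1=0}&=0,\label{eik}\\
2a\nabla\tau\cdot\nabla A+A\,\nabla\cdot(a\nabla\tau)&=0,
&A|_{x_1=0}&=\chi/(2\sqrt q).\label{amp}
\end{align}
The functions $q(\cdot,y)$ form a compact subset of $C^4(Q)$. The method of
characteristics \cite[Section 3.2]{Evans} therefore solves these equations, for
all $y$, on a common set
\[
Q_1=\{x:\ |x_1|\le\ell,\ |x'|_\infty\le\ell'-|x_1|\}\subset Q .
\]
Here $\ell'$ is slightly less than half the side of $Q$, and $\ell\le1$ is small.
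The characteristic flow is $C^3$, so $\tau$ is bounded in $C^4(Q_1)$ and $A$ in
$C^2(Q_1)$, uniformly in $y$. Moreover $\tau$ is jointly $C^4$ in $x$ and any
finite set of parameters, and $A$ is uniformly continuous in $y$ for the
$\ell^\infty$ distance.

Since $|\nabla'\tau|\le C\ell$, we may decrease $\ell$ so that the following hold.
The functions $G$ and $\partial_q^3G$, evaluated at $(q,\nabla'\tau)$, are bounded
away from zero. The rays, that is, the integral curves of $\nabla\tau$, are graphs
over $x_1$ of slope at most one. The amplitude vanishes near the lateral boundary
of $Q_1$. For $x\in Q_1$ with $x_1>0$, the ray $\Gamma(x,y)$ from the plane
$\{x_1=0\}$ to $x$ then lies in $Q_1$.

\begin{lemma}\label{l:ray}
Let $x\in Q_1$ with $x_1>0$, and let $y,y^*\in U$. Then
\begin{equation}\label{fermat}
\tau(x,y^*)\le\int_{\Gamma(x,y)}S(\cdot,y^*),\qquad\text{with equality if }y^*=y.
\end{equation}
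If $\ell$ is small enough and $y,y^*$ differ only in the $j$th coordinate, then the
graphs $\Gamma(x,y)$ and $\Gamma(x,y^*)$ are within uniform distance
$C\|\psi_j\|_{C^1(Q)}$.
\end{lemma}

\begin{proof}
The first statement is Fermat's principle. It follows by integrating
$\nabla\tau(\cdot,y^*)$ along the ray, since $|\nabla\tau|=S$. For the second, a
ray $x'=\varphi(x_1)$ satisfies
\[
\varphi''=(1+|\varphi'|^2)(\nabla'\log S-\varphi'\,\partial_{x_1}\log S),
\qquad\varphi'(0)=0.
\]
The difference $\phi$ of the two rays thus obeys
$\|\phi''\|_\infty\le C(\|\phi\|_{C^1}+\|\psi_j\|_{C^1(Q)})$. As $\phi'$ vanishes at
one end and $\phi$ at the other, $\|\phi\|_{C^1}\le2\ell\|\phi''\|_\infty$. The
claim follows when $2C\ell\le\frac12$.
\end{proof}

Choose $T_1\in(0,T]$ such that $|\tau|\ge T_1$ whenever $|x_1|\ge\ell/2$. Then
choose $h_0<\ell/4$ so small that the box
\[
\Omega=\{h_0\le x_1\le2h_0,\ |x'|_\infty\le h_0\}
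\]
lies in $Q_1$, and that $\tau\le T_1/4$ and $A\ge c$ on $\Omega\times U$. We set
$T_0=T_1/4$.

\begin{lemma}\label{l:wkb}
The space spanned by $g_0$ is admissible. Furthermore,
\[
u(t,x,y)=A(x,y)H(t-\tau(x,y))+R(t,x,y),\qquad t<T_1,\quad x\in\Omega,
\]
where $R$ is defined on $\R\times D\times U$, vanishes for $t<0$, and satisfies
\begin{equation}\label{rem}
\|\tilde R(1+\ii k,\cdot,y)\|_{L^2(D)}\le\frac{C\,|\tilde H(1+\ii k)|}{1+|k|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta(x_1)$ be smooth, supported in $(-\ell,\ell)$ and equal to one for
$|x_1|\le\ell/2$. Then $W=\vartheta Ae^{-p|\tau|}$, extended by zero, belongs to
$V$. Its conormal derivative $a\,\partial_{x_1}W$ jumps by $-2paAS=-p\chi$ across
$x_1=0$. Using \eqref{eik} and \eqref{amp} on the two sides, we find
\[
BW=pg_0-e^{-p|\tau|}(g_1+pg_2),
\]
where $g_1=\nabla\cdot(a\nabla(\vartheta A))$ and
$g_2=-2\operatorname{sgn}(x_1)\,aA\nabla\tau\cdot\nabla\vartheta$ are uniformly
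bounded. Thus
\begin{equation}\label{par}
pB^{-1}g_0=W+B^{-1}\bigl(e^{-p|\tau|}g_1\bigr)+pB^{-1}\bigl(e^{-p|\tau|}g_2\bigr).
\end{equation}
By \eqref{res2} all three terms are bounded in $L^2(D)$ for $\re p=1$, which proves
admissibility.

Now multiply \eqref{par} by $\tilde H(p)$. On $\Omega$ the first term is the
transform of $AH(t-\tau)$. We take the second as $\tilde R$, and \eqref{res2} gives
\eqref{rem}. The third is the transform of the solution with source
$H(t-|\tau|)g_2$. Since $|\tau|\ge T_1$ on the support of $g_2$, that source, and
with it the solution, vanishes for $t<T_1$.
\end{proof}

\subsection{An Inverse Estimate}

The Fourier transform of the leading term is $\hat H(k)\,g_{k,x}(y)$, where
\[
g_{k,x}(y)=A(x,y)\,e^{-\ii k\tau(x,y)} .
\]
We show next that lower bounds for these scalar functions carry over to $u$, for
each individual pulse. Below, $e_N$ stands for either $\ep$ or $\et$.

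\begin{proposition}\label{p:inv}
Let $\gamma>1$, $0\le\beta<1$ and $c_0>0$. Suppose that, for all large $K$,
\begin{equation}\label{hyp}
e_N(g_{k,x})\ge c_0K^{-\beta}\qquad\text{whenever }
x\in\Omega,\quad|k|\ge K,\quad\log N\le c_0K^{1/\gamma}.
\end{equation}
Then the following hold for every $s>0$.
\begin{itemize}
\item[(i)] If $e_N(u)=O((\log N)^{-\gamma(s+\beta)})$, then $H$ has smoothness $s$.
\item[(ii)] If $e_N(u)=O(N^{-\epsilon})$ for some $\epsilon>0$, then $H$ is of
Gevrey order $\gamma$.
\item[(iii)] If $E_H(K)\asymp K^{-s}$, then
$e_N(u)\ge c(\log N)^{-\gamma(s+\beta)}$ for all $N\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\omega\in(1/\gamma,1)$ and a cutoff $\zeta$ which satisfies \eqref{cut}, is
supported in $(-1,T_1)$ and equals one on $[0,T_1/2]$. For $v\in X$, extended by
zero in time, let $\cT v$ be the restriction of $\widehat{\zeta v}$ to
$\{|k|>K\}\times\Omega$. The map $\cT$ is bounded into $L^2$, uniformly in $K$. By
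Lemma \ref{l:wkb},
\[
\cT u=\hat H(k)\,g_{k,x}+\cT R .
\]

If $v\in L^2(U;X)$ has at most $N$ Legendre terms, then so has
$(\cT v)(k,x,\cdot)$ for almost every $(k,x)$. The same is true of tree rank at
most $N$. Indeed, averages of $\cT v$ over small balls in $(k,x)$ are bounded
linear functionals of $v$. They converge in $L^2(U)$ at every Lebesgue point, and
the functions of rank at most $N$ across a given $I$ form a closed set. We apply
\eqref{hyp} at each $(k,x)$ and integrate, to obtain
\begin{equation}\label{low1}
cK^{-\beta}E_H(K)\le Ce_N(u)+\sup_y\|\cT R\|_{L^2},\qquad
\log N\le c_0K^{1/\gamma}.
\end{equation}

To estimate the remainder, write $\zeta R=(\zeta e^t)(e^{-t}R)$ and
$e^{-t}H=(\zeta e^{-t})H$. Then \eqref{cut} and \eqref{rem} give
\begin{align*}
\|\widehat{\zeta R}(k)\|_{L^2(D)}
&\le C\iint\frac{e^{-|k_1|^\omega-|k_2|^\omega}}{1+|k-k_1|}\,
|\hat H(k-k_1-k_2)|\,dk_1dk_2\\
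&\le\frac C{1+|k|}\int e^{-|k'|^\omega/2}\,|\hat H(k-k')|\,dk'.
\end{align*}
By Minkowski's inequality, \eqref{low1} becomes
\begin{equation}\label{key}
E_H(K)\le CK^\beta e_N(u)
+CK^{\beta-1}\int e^{-|k'|^\omega/2}\,E_H\bigl((K-|k'|)_+\bigr)\,dk'.
\end{equation}
In case (iii) the last term is $O(K^{\beta-1-s})=o(E_H(K))$. The choice
$K=C(\log N)^\gamma$, with $C$ large, proves the claim.

In the other two cases take $N=\lfloor\exp(c_0K^{1/\gamma})\rfloor$. Let
$w(K)=(1+K)^s$ in case (i), and $w(K)=\exp(c_1K^{1/\gamma})$ with
$0<c_1<\epsilon c_0$ in case (ii). Then $w(K)K^\beta e_N(u)$ is bounded, and
$w(|k'|)e^{-|k'|^\omega/2}$ is integrable. For $L\ge1$ the weight
$w_L=\min\{w,L\}$ satisfies
\[
w_L(K)\le w(|k'|)\,w_L\bigl((K-|k'|)_+\bigr),
\]
and $M_L=\sup_{K\ge0}w_L(K)E_H(K)$ is finite. Multiplying \eqref{key} by $w_L(K)$
gives
\[
w_L(K)E_H(K)\le C+CK^{\beta-1}M_L\le C+\tfrac12M_L,\qquad K\ge K_1,
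\]
with $C$ and $K_1$ independent of $L$. For $K\le K_1$ the left side is at most
$w(K_1)E_H(0)$. Hence $M_L$ is bounded independently of $L$. Letting $L\to\infty$
shows that $E_H=O(1/w)$.
\end{proof}

\section{Lower Bounds for Sparse and Low Rank Approximation}\label{s:low}

It remains to verify \eqref{hyp}. For polynomials we show that many parameters are
individually able to change the phase $k\tau$ by an amount of order one. For tensor
formats this is not enough, because the exponential of a linear phase has rank
one, and we must study the interaction between parameters.

\subsection{Polynomial Chaos Approximations}

For positive $A,A'$ and real $\phi,\phi'$ we have
$|Ae^{\ii\phi}-A'e^{\ii\phi'}|^2\ge AA'|e^{\ii\phi}-e^{\ii\phi'}|^2$. Since
$c\le A\le C$ on $\Omega\times U$, the functions $g_{k,x}$ are uniformly bounded
and
\begin{equation}\label{var}
\Var_jg_{k,x}\ge c\Var_je^{-\ii k\tau(x,\cdot)},\qquad x\in\Omega.
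\end{equation}
In the next two proofs we fix $x\in\Omega$ and all coordinates except $y_j$. We
write $\tau(t)$, $S(t)$ and $\Gamma(t)$ for the travel time, slowness and ray when
$y_j=t$. Each such ray contains an arc of height $h_0$.

\begin{lemma}\label{l:P}
Under {\rm(P)}, the estimate \eqref{hyp} holds for $\ep$ with $\gamma=r$ and
$\beta=0$.
\end{lemma}

\begin{proof}
For $t<t'$, two applications of \eqref{fermat} give
\[
\int_{\Gamma(t')}\bigl(S(t')-S(t)\bigr)\le\tau(t')-\tau(t)
\le\int_{\Gamma(t)}\bigl(S(t')-S(t)\bigr).
\]
Now $\pm(S(t')-S(t))$ lies between $c(t'-t)\psi_j$ and $C(t'-t)\psi_j$. By (P),
$\tau$ is therefore monotone, with $cj^{-r}\le|\tau'|\le Cj^{-r}$.

Let $j\le n=\lfloor K^{1/r}\rfloor$ and $|k|\ge K$, so that $|k|j^{-r}\ge1$. For
uniformly distributed $t$, the random variable $k\tau(t)$ has density at most
$Cj^r/|k|$ on an interval of length at most $C|k|j^{-r}$. Its density modulo $2\pi$
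is thus at most $C$, and so $\Var_je^{-\ii k\tau}\ge c$. By \eqref{var} and
Proposition \ref{p:infl} with $\cJ=\{1,\dots,n\}$, we obtain
$\ep(g_{k,x})^2\ge c-CNe^{-cn}$. This implies \eqref{hyp}.
\end{proof}

When $\psi_j$ changes sign, its first order effect on the travel time may vanish.
In the refractive model concavity provides a substitute.

\begin{lemma}\label{l:S}
In the refractive model, under {\rm(S)}, the estimate \eqref{hyp} holds for $\ep$
with $\gamma=3\alpha$ and $\beta=1/6$.
\end{lemma}

\begin{proof}
Let $\theta$ correspond to $h=h_0$ in (S), and put
$\cJ=\{j:b_j\ge\theta n^{-\alpha}\}$. Since $\sum b_j<\infty$, we have
$\#\cJ\le Cn^\alpha$. Given $y\in U$, at least $n$ indices $j\in\cJ$ satisfy
$\max_{\Gamma(x,y)}|\psi_j|\ge\theta b_j$. Take one of them and let $y_j=t$ vary.
By Lemma \ref{l:ray} and the interpolation inequality on $Q$, this maximum changes
by at most
\[
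C\|\psi_j\|_{C^1(Q)}^2\le Cb_j\|\psi_j\|_{C^2(Q)}\le\theta b_j/2,
\]
provided that $j$ exceeds a fixed $j_0$. The $\psi_j$ are uniformly Lipschitz on
$Q$. So on every $\Gamma(t)$ we have $|\psi_j|\ge\theta b_j/4$ along a piece of
length at least $cb_j$. Consequently, for all $t,t'\in[-1,1]$,
\[
\frac{d^2}{dt'^2}\int_{\Gamma(t)}S(t')
=-\frac14\int_{\Gamma(t)}\psi_j^2\,q^{-3/2}\le-cb_j^3\le-\sigma,
\qquad\sigma:=cn^{-3\alpha}.
\]
By \eqref{fermat}, $\tau(t')$ is the minimum of these integrals over $t$. Thus
$\tau(t')+\sigma t'^2/2$ is a minimum of concave functions, and $\tau''\le-\sigma$.

Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein} states that
$|\tau''|\ge\sigma$ on an interval implies
$|\int e^{-\ii k\tau}dt|\le8(|k|\sigma)^{-1/2}$. Take
$n=\lfloor cK^{1/(3\alpha)}\rfloor$ with $c$ small. Then, for $|k|\ge K$ and each
$y$, at least $n-j_0$ indices in $\cJ$ satisfy $\Var_je^{-\ii k\tau}\ge\frac12$.
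For large $K$, \eqref{var} and Proposition \ref{p:infl} give
$\ep(g_{k,x})^2\ge cn^{-\alpha}-CNe^{-cn}$. Since $n^{-\alpha}\ge cK^{-1/3}$, this
proves \eqref{hyp}.
\end{proof}

By Lemma \ref{l:wkb}, Theorem \ref{t:dir} applies to the source $Hg_0$. Combining
it with Proposition \ref{p:inv} and the two lemmas above proves the next two
theorems.

\begin{theorem}\label{t:P}
Let Assumptions \ref{a:1} and \ref{a:2} and condition {\rm(P)} hold, and let $s>0$.
\begin{itemize}
\item[(i)] $\ep(u)=O((\log N)^{-rs})$ if and only if $H$ has smoothness $s$.
\item[(ii)] $\ep(u)=O(N^{-\epsilon})$ for some $\epsilon>0$ if and only if $H$ is
of Gevrey order $r$.
\item[(iii)] If $E_H(K)\asymp K^{-s}$, then $\ep(u)\asymp(\log N)^{-rs}$.
\end{itemize}
In particular the exponents in Theorem \ref{t:dir} are optimal for every $r>1$,
$s>0$ and $d\ge1$.
\end{theorem}

\begin{theorem}\label{t:S}
In the refractive model, let Assumptions \ref{a:1} and \ref{a:2} and condition
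{\rm(S)} hold. If $\ep(u)=O(N^{-\epsilon})$ for some $\epsilon>0$, then $H$ is of
Gevrey order $3\alpha$. If $E_H(K)\asymp K^{-s}$ with $s>0$, then
\[
c(\log N)^{-3\alpha s-\alpha/2}\le\ep(u)\le C(\log N)^{-rs},\qquad N\ge2.
\]
\end{theorem}

\subsection{Derivatives of the Travel Time}

We now assume (T). We label the variables belonging to the modes
$\kappa_m\cos(mx_1)$ by their frequency $m$, and put $z_m=\kappa_my_m$ and
$f_m=\cos(mx_1)$. Subscripts on $\tau$ denote derivatives with respect to the
$z_m$. The derivatives of $G$ are evaluated at $(q,\nabla'\tau)$. Let
\[
\cL=\partial_{x_1}-G_\xi\cdot\nabla'
\]
be differentiation along the rays, and let $\cL^{-1}$ be its inverse with zero data
on $x_1=0$. We put $\Theta=\frac14\cL^{-1}G_{qqq}$. Since $G_{qqq}$ is bounded away
from zero, $|\Theta|\ge c$ on $\Omega\times U$.

\begin{lemma}\label{l:der}
The functions $\tau_{ijl}$ and $\partial\Theta/\partial z_l$ are bounded on
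$Q_1\times U$, uniformly in $i,j,l$. Let $\Delta\ge1$. Suppose that $i,j,l$, their
mutual distances, and the numbers $l\pm(i-j)$ are all at least $\Delta$. Then
\[
\tau_{ijl}=
\begin{cases}
\Theta+O(1/\Delta)&\text{if }l=i+j,\\
O(1/\Delta)&\text{if }|l-i-j|\ge\Delta.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{(e)}$ be the supremum on $Q_1$ of the $x'$-derivatives of order at
most $e$. For $e\le2$, multiplication by $f_m$ and the operator $\cL^{-1}$ are
uniformly bounded in this norm. The identity
\[
m\,\cL^{-1}(wf_m)=w\sin(mx_1)-\cL^{-1}\bigl((\cL w)\sin(mx_1)\bigr)
\]
shows in addition that
\begin{equation}\label{osc}
\|\cL^{-1}(wf_m)\|_{(e)}\le Cm^{-1}\|w\|_{C^{e+1}(Q_1)},\qquad e\le2.
\end{equation}
Differentiating \eqref{eik}, and using that $q$ is affine in $z$, we find
\begin{align*}
\cL\tau_i&=G_qf_i,\\
\cL\tau_{ij}&=G_{qq}f_if_j+G_{q\xi}\cdot(f_i\nabla'\tau_j+f_j\nabla'\tau_i)
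+G_{\xi\xi}(\nabla'\tau_i,\nabla'\tau_j),\\
\cL\tau_{ijl}&=G_{qqq}f_if_jf_l+\Sigma .
\end{align*}
Each term of $\Sigma$ is a derivative of $G$, multiplied by cosines and by at least
one of the tangential gradients of
$\tau_i,\tau_j,\tau_l,\tau_{ij},\tau_{il},\tau_{jl}$. The derivatives of $G$ are
bounded in $C^3(Q_1)$. Hence $\|\tau_i\|_{(2)}$, $\|\tau_{ij}\|_{(1)}$ and
$\|\tau_{ijl}\|_{(0)}$ are bounded in turn. Differentiating
$4\cL\Theta=G_{qqq}$ gives the bound for $\partial\Theta/\partial z_l$ in the same
way.

Under the separation hypothesis, \eqref{osc} gives $\|\tau_i\|_{(2)}\le C/\Delta$.
Since $2f_if_j=f_{i+j}+f_{|i-j|}$, it then gives $\|\tau_{ij}\|_{(1)}\le C/\Delta$.
The same holds for the other indices and pairs, so $\Sigma=O(1/\Delta)$. Finally
$4f_if_jf_l$ is the sum of the four cosines with frequencies $l\pm i\pm j$. By
\eqref{osc} each contributes $O(1/\Delta)$, except for the frequency zero, which
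contributes $\Theta$.
\end{proof}

Thus $z_{i+j}$ controls the coupling between $z_i$ and $z_j$. We use this to make a
block of the Hessian random, however the variables are split. Letting auxiliary
variables select a pairing is a familiar device in communication complexity with
variable partitions \cite[Chapter 7]{KN}.

\begin{lemma}\label{l:hess}
Let $n$ be large and $J=30n^8$, and let $I$ bisect the set of variables with
frequencies in $(2J,3J]$. Among these there are $i_1,\dots,i_n\in I$ and
$j_1,\dots,j_n\notin I$ with the following property. Fix $x\in\Omega$ and all
variables other than the $y_{i_a+j_b}$. Then, with probability at least $\frac12$
over the latter, the smallest singular value of the matrix
$(\partial^2\tau/\partial y_{i_a}\partial y_{j_b})_{a,b}$ is at least
$\sigma_n=cn^{-24\alpha-2}$.
\end{lemma}

\begin{proof}
Put $\Delta=n^6$, so that $J=30n^2\Delta$. Divide $(2J,3J]$ into blocks of length
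$3n\Delta$. Some block contains at least $n\Delta$ members of $I$, and in it we
choose $i_1,\dots,i_n\in I$ at mutual distance at least $\Delta$. At least
$10n^2\Delta$ frequencies in $(2J,3J]$ lie outside $I$, so $n+1$ of them can be
chosen at mutual distance at least $5n\Delta$. At most one of these is closer than
$\Delta$ to the chosen block, and we take $n$ others as $j_1,\dots,j_n$. The $n^2$
sums $i_a+j_b$ lie in $(4J,6J]$ and have mutual distance at least $\Delta$. Lemma
\ref{l:der} therefore applies to every triple $(i_a,j_b,i_{a'}+j_{b'})$.

Regard $M=(\tau_{i_aj_b})$ as a function of the matrix $Z=(z_{i_a+j_b})$. The sum
of the moduli of the entries of $Z$ is at most $Cn^2J^{-\alpha}\le C/\Delta$, so
$\Theta$ varies by $O(1/\Delta)$ as $Z$ varies. Integrating along the segment from
$0$ to $Z$ gives
\[
M(Z)=M_1+M_2,\qquad M_1=M(0)+\Theta|_{Z=0}\,Z,
\]
where the entries of $M_2$ are $O(n^2J^{-\alpha}/\Delta)$. In particular
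$\|M_2\|\le Cn^{-3}J^{-\alpha}$.

The entries of $M_1$ are independent, with densities at most $CJ^\alpha$. We use a
standard argument from smoothed analysis; compare \cite{SST06}. Let $d_a$ be the
distance from the $a$th row of $M_1$ to the span of the others. Then
$\sigma_{\min}(M_1)\ge n^{-1/2}\min_ad_a$. A unit normal to the other rows has a
component of modulus at least $n^{-1/2}$. Conditionally on those rows, its inner
product with the $a$th row thus has density at most $Cn^{1/2}J^\alpha$. A union
bound yields
\[
\mathbb P\bigl(\sigma_{\min}(M_1)\le\varepsilon\bigr)\le Cn^2J^\alpha\varepsilon .
\]
For large $n$ we conclude that $\sigma_{\min}(M)\ge cn^{-2}J^{-\alpha}$ with
probability at least $\frac12$. Passing from $z$ to $y$ multiplies $M$ on each side
by a diagonal matrix whose entries have modulus at least $cJ^{-\alpha}$.
\end{proof}

\subsection{Tensor Approximations}

\begin{lemma}\label{l:T}
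Under {\rm(T)}, the estimate \eqref{hyp} holds for $\et$ with $\gamma=72\alpha+6$
and $\beta=0$.
\end{lemma}

\begin{proof}
Let $n$ be the largest integer with $K\ge C_3\sigma_n^{-3}$, where $C_3$ is a large
constant. Then $n\asymp K^{1/\gamma}$. Let $|k|\ge K$, and let $v\in L^2(U)$ have
tree rank at most $N\le2^n$. Choose a set $I$ as in Lemma \ref{l:hess} across which
$v$ has rank at most $N$.

Divide the range $[-1,1]^{2n}$ of the variables $y_{i_a},y_{j_b}$ into congruent
cubes of side $h$, where
\[
8\pi\le|k|h^2\sigma_n\le32\pi .
\]
Both $h$ and $|k|h^3$ are $O(C_3^{-1/2})$. Consider one cube. Call a value of the
remaining variables {\em good} if the mixed Hessian $M$ of Lemma \ref{l:hess}, taken
in the $y$ variables at the centre of the cube, has smallest singular value at
least $\sigma_n$. Good values have probability at least $\frac12$.

Fix a good value. Let $\mathbf s,\mathbf t\in[-h/2,h/2]^n$ be the displacements of
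$(y_{i_a})$ and $(y_{j_b})$ from the centre. Since the $\tau_{ijl}$ are bounded and
$\sum|\kappa_m|<\infty$, Taylor's formula gives
\[
\tau=\phi_1(\mathbf s)+\phi_2(\mathbf t)+\mathbf s^{\top}M\mathbf t+O(h^3)
\]
with real $\phi_1,\phi_2$. Let $A_0\ge c$ be the value of $A$ at the centre. For
large $C_3$, the uniform continuity of $A$ shows that on the cube
\begin{equation}\label{model}
\bigl|g_{k,x}-A_0\,e^{-\ii k\phi_1(\mathbf s)}e^{-\ii k\phi_2(\mathbf t)}
e^{-\ii k\,\mathbf s^\top M\mathbf t}\bigr|\le A_0/4 .
\end{equation}

Consider the integral operator with kernel $e^{-\ii k\,\mathbf s^\top M\mathbf t}$
on $L^2([-h/2,h/2]^n)$, with normalized measure. Its Hilbert--Schmidt norm is one.
By Plancherel's theorem on $\R^n$, its operator norm is at most
\[
h^{-n}(2\pi)^{n/2}|\det(kM)|^{-1/2}
\le\Bigl(\frac{2\pi}{|k|h^2\sigma_n}\Bigr)^{n/2}\le2^{-n}.
\]
Its Hilbert--Schmidt distance from the operators of rank at most $N$ is therefore
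at least $(1-N4^{-n})^{1/2}\ge\frac12$. Unimodular factors depending on $\mathbf s$
or on $\mathbf t$ alone do not alter this distance.

For almost every value of the remaining variables, the restriction of $v$ to the
cube is a kernel of rank at most $N$. For good values, \eqref{model} shows that the
root mean square of $g_{k,x}-v$ over the cube is at least $A_0/4$. Integrating over
the good values and averaging over the cubes gives
$\|g_{k,x}-v\|_{L^2(U)}\ge c$.
\end{proof}

Lemma \ref{l:T}, Proposition \ref{p:inv} and Theorem \ref{t:dir} together prove our
last theorem.

\begin{theorem}\label{t:T}
Let Assumptions \ref{a:1} and \ref{a:2} and condition {\rm(T)} hold, and put
$\gamma=72\alpha+6$. If $\et(u)=O(N^{-\epsilon})$ for some $\epsilon>0$, then $H$
is of Gevrey order $\gamma$. If $E_H(K)\asymp K^{-s}$ with $s>0$, then
\[
c(\log N)^{-\gamma s}\le\et(u)\le\ep(u)\le C(\log N)^{-rs},\qquad N\ge2.
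\]
\end{theorem}

\section{Conclusions}\label{s:con}

We close by expressing the results in terms of cost, and by indicating what they
leave undecided.

\subsection{Computational Cost: Polynomial and Tensor Methods}

Suppose that $E_H(K)\asymp K^{-s}$, as for a B-spline pulse. Under (P), the least
number of polynomial chaos terms that achieves accuracy $\varepsilon$ satisfies
\[
\log N\asymp\varepsilon^{-1/(rs)}\qquad(\varepsilon\to0).
\]
Under (T), every canonical, tensor train or hierarchical approximation needs a rank
of at least $\exp(c\varepsilon^{-1/(\gamma s)})$. These are statements about best
approximation, so they apply to Galerkin, collocation and least squares methods
alike, whether adaptive or not.

The obstruction is not the size of the solution manifold. If $H\in H^1(\R)$, then
\eqref{par} and \eqref{res} show that $u(y)$ is bounded in $H^1((0,T)\times D)$.
The Kolmogorov widths of $\{u(y):y\in U\}$ in $X$ are then $O(N^{-1/(d+1)})$. Good
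reduced spaces exist, and the difficulty lies in representing the coordinates of
$u(y)$ in such a space as functions of $y$.

\subsection{Computational Cost: Comparison with Neural Networks}

Neural network approximations of transport equations are constructed in
\cite{LP21,Dah22}. The lower bound below answers the question from \cite{Dah22}
recalled in the introduction, as far as polynomial and tensor methods are
concerned. The upper bound is an elementary instance of the compositional
constructions in those papers, and is included for completeness.

\begin{corollary}
Let $q=2+\sum_jy_jj^{-6}\cos(jx)$ and let $H$ be the hat function on $[0,1]$. Let
$u$ solve $\partial_tu+q\,\partial_xu=0$ on $(0,3)\times(0,1)$, with $u(0,x)=0$ and
$u(t,0)=H(t)$. For small $\varepsilon$, a ReLU network of fixed depth with
$O(\varepsilon^{-2})$ nonzero weights approximates $u$ to accuracy $\varepsilon$,
uniformly in $(t,x,y)$. On the other hand, $\et(u)\le\varepsilon$ requires
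$N\ge\exp(c\varepsilon^{-c})$.
\end{corollary}

\begin{proof}
We have $u=H(t-\tau)$ with $\tau=\int_0^xq^{-1}<2$. Lemmas \ref{l:der}--\ref{l:T}
use only that $G$ is smooth and that $G_{qqq}$ is bounded away from zero. They
therefore hold with $G=1/q$, $A=1$ and $\Omega=[\frac12,1]$. The proof of
\eqref{low1}, now without cutoff or remainder, gives
$\et(u)\ge cE_H(C(\log N)^\gamma)\ge c(\log N)^{-3\gamma/2}$.

For the network, let $q_n$ be the expansion truncated after $n$ terms. Let $I_n$ be
the piecewise linear interpolant of $t\mapsto1/t$ on $[\frac12,4]$ with $n$ equal
pieces, and put
\[
\tau_n(x,y)=\sum_{m=1}^n\min\Bigl\{2\Bigl(x-\frac{m-1}n\Bigr)_+,\
\frac1nI_n\bigl(q_n(m/n,y)\bigr)\Bigr\}.
\]
Up to one term of size $O(1/n)$ this is an approximate Riemann sum for $\tau$, so
$|\tau-\tau_n|\le C/n$. Each summand is a ReLU network of fixed depth with $O(n)$
weights. Since $H$ is Lipschitz and is itself a ReLU network, $H(t-\tau_n)$ has the
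required properties for $n\asymp1/\varepsilon$.
\end{proof}

\subsection{Outlook}

The exponents in Theorem \ref{t:P} are sharp. We do not claim this for Theorems
\ref{t:S} and \ref{t:T}, where the exact power of $\log N$ should depend on the
integrals of the $\psi_j$ along rays. Theorem \ref{t:S} relies on the concavity of
$\sqrt q$, and we have not proved it for the stiffness model. We have also not
decided whether locally supported expansions admit efficient tensor approximations
on a tree adapted to their supports.

Our lower bounds concern the wave field itself. They do not exclude fast
approximation of its mean, or of quantities insensitive to the phase, such as the
local energy averages studied in \cite{MMRT16}. It would be useful to characterize
the observables which retain algebraic rates when there are infinitely many
parameters.

\end{document}
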